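\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rek}[thm]{Remark}
\newtheorem{prob}{Problem}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\frc}[1]{\left\{#1\right\}}
\newcommand{\ms}[1]{\langle#1\rangle}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title[Integral Factorial Ratios and the Nyman--Beurling Criterion]{Integral Factorial Ratios, Vasyunin's Corrections, and the Nyman--Beurling Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Riemann hypothesis holds if and only if the constant function is a limit, in the Nyman--Beurling space, of step functions attached to integral factorial ratios. Under the Riemann hypothesis we determine the closure of this set of functions, and we show that the squared distance from the constant function to those with values in $\{0,1,\dots,D\}$ is $(\log D)^{-1+o(1)}$. On the other hand, we prove that Vasyunin's second and third corrections diverge, as B\'aez-Duarte and Bober expected. We also give an integral factorial ratio of height two with twenty factorials, two more than the expected maximum.
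\end{abstract}

\maketitle

\section{Introduction}

In \cite{V} Vasyunin proposed an explicit approach to the Nyman--Beurling criterion. Call
\begin{equation}\label{natural}
    f(x) = \sum_{k \ge 1} c_k \floor{\frac{x}{k}}, \qquad \sum_{k \ge 1} \frac{c_k}{k} = 0,
\end{equation}
a \emph{natural function} if only finitely many of the real numbers $c_k$ are nonzero, and write
\[
    \|g\|^2 = \int_1^\infty |g(x)|^2 \frac{\dd x}{x^2}.
\]
In the form proved by B\'aez-Duarte \cite{BD1}, the criterion says that the Riemann hypothesis holds exactly when $\|1-f\|$ can be made arbitrarily small with $f$ natural. Vasyunin tried to build such approximations as integer combinations of natural functions with only the values $0$ and $1$.

These building blocks have an arithmetic meaning. If the $c_k$ are integers and $P$ is a common multiple of the $k$ that occur, then by a theorem of Landau \cite{La}
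\[
    u_n = \prod_k \big( (Pn/k)! \big)^{c_k}
\]
is an integer for every $n$ if and only if $f \ge 0$. In that case we call $f$ a \emph{Landau function}. Its \emph{height} is $D = -\sum c_k$, and its \emph{length} is $\ell(f) = \sum |c_k|$. Since $f(x) + f(P-x) = D$ for $x \notin \Z$, its values lie in $\{0,1,\dots,D\}$.

Bober \cite{Bo} proved that Vasyunin's list of the Landau functions of height one is complete. He expected that Vasyunin's approximations all diverge, and suggested that the approach could only succeed with functions of larger height. Borisov \cite{Bor} also pointed to integral factorial ratios as a possible source of approximations. This leads to two problems.

\begin{prob}\label{problem1}
Assuming the Riemann hypothesis, is the constant function a limit of Landau functions? If so, how large must their heights be?
\end{prob}

\begin{prob}\label{problem2}
Do the sequences constructed by Vasyunin diverge?
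\end{prob}

Our main result solves Problem \ref{problem1}. Let $\delta(D)$ be the infimum of $\|1-f\|$ over all Landau functions $f$ of height at most $D$.

\begin{thm}\label{main-theorem}
Let $D \ge 3$.
\begin{enumerate}
\item We have $\delta(D)^2 \gg 1/\log D$. If the Riemann hypothesis is false, then $\delta(D)$ is bounded away from $0$.
\item If the Riemann hypothesis is true, then
\[
    \delta(D)^2 \ll \frac{(\log\log D)^8}{\log D}.
\]
\end{enumerate}
In particular, the Riemann hypothesis is true if and only if the constant function is a limit of step functions of integral factorial ratios.
\end{thm}

Part (i) is easy, and the content of the theorem is in part (ii). The same construction finds every limit of Landau functions.

\begin{thm}\label{closure-theorem}
Assume the Riemann hypothesis. A function $\varphi$ with $\|\varphi\| < \infty$ is a limit of Landau functions if and only if, on each interval $[m,m+1)$ with $m$ a positive integer, it is almost everywhere equal to a fixed nonnegative integer.
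\end{thm}

For Problem \ref{problem2} we follow the account in \cite{BD2}. Suppose that we are given natural functions $f_1, f_2, \dots$, called \emph{seeds}, with $f_k = 0$ on $[0,k)$ and $f_k(k) = 1$. The associated \emph{correction} is the sequence
\begin{equation}\label{correction}
    \varphi_n = \sum_{k \le n} a_k f_k, \qquad a_n = 1 - \sum_{k<n} a_k f_k(n).
\end{equation}
It satisfies $\varphi_n = 1$ on $[1,n+1)$. Vasyunin's first correction has $f_k(x) = \floor{x/k} - 2\floor{x/2k}$, and B\'aez-Duarte \cite{BD2} proved that it diverges by computing the $a_k$ in closed form. The second and third corrections have the seeds
\begin{equation}\label{seed2}
    f_k(x) = \floor{\frac xk} - \floor{\frac{x}{k+1}} - \floor{\frac{x}{k(k+1)}}
\end{equation}
and
\begin{equation}\label{seed3}
    f_k(x) = \floor{\frac xk} - \floor{\frac{x}{k+1}} - \floor{\frac{x}{2k}} + \floor{\frac{x}{2k+2}} - \floor{\frac{x}{2k(k+1)}}.
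\end{equation}
Their divergence was left open in \cite{BD2} and in \cite[Section 1.1]{Bo}.

\begin{thm}\label{divergence-theorem}
For each of the seeds \eqref{seed2} and \eqref{seed3}, the sequence $\|\varphi_n\|$ is unbounded.
\end{thm}

\begin{rek}
A proof of the Riemann hypothesis has recently been announced; see \cite{RH}. We do not use it. Granting it, Theorems \ref{main-theorem}(ii) and \ref{closure-theorem} hold unconditionally.
\end{rek}

\subsection{Relation to approximation with real coefficients}

Let $d_N$ be the distance from $1$ to the natural functions with $c_k = 0$ for $k > N$. B\'aez-Duarte, Balazard, Landreau and Saias \cite{BBLS} proved that $d_N^2 \gg 1/\log N$, and Burnol \cite{Bu1} improved the constant. Upper bounds under the Riemann hypothesis were given by Balazard and de Roton \cite{BR} and, with a further hypothesis on $\zeta'(\rho)$, by Bettin, Conrey and Farmer \cite{BCF}.

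The approximations in these papers have coefficients that are not integers, and they are controlled only in mean square. To reach a factorial ratio we have to round the coefficients. To reach an integral one we need pointwise control of the error, over the whole of a very long period. We start from B\'aez-Duarte's weights $\mu(k)k^{-\eps}$ \cite{BD1}, and we use the symmetry of the functional equation as in \cite{BD1} and \cite{Bu2}. We then smooth and round these weights so that the error has a small \emph{increasing} majorant. An error of that kind can be absorbed by central binomial coefficients.

\subsection{Ratios of height two}

Bober also asked for a classification of the Landau functions of each height $D \ge 2$. We do not obtain one, but we can settle one prediction about it. Let $\mathbf{B}(D)$ be the greatest length of a Landau function of height $D$. Then $\mathbf{B}(1) = 9$ by \cite{Bo}, and so $\mathbf{B}(2) \ge 18$. On the basis of computations, Bell and Bober \cite{BB} suggested that $\mathbf{B}(2) = 18$. Soundararajan \cite{S}, who proved that $\mathbf{B}(2) \le 80$, records the same expectation. It is false.

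\begin{thm}\label{twenty-theorem}
The ratio
\[
    \frac{(210n)!\,(35n)!\,(21n)!\,(15n)!\,(14n)!\,(10n)!\,(6n)!\,(4n)!\,n!}
    {(105n)!\,(70n)!\,(42n)!\,(32n)!\,(30n)!\,(12n)!\,(8n)!\,(7n)!\,(5n)!\,(3n)!\,(2n)!}
\]
is an integer for all $n$. Hence $\mathbf{B}(2) \ge 20$.
\end{thm}

\subsection{Notation}

We write $\frc{x} = x - \floor{x}$ and $e(x) = e^{2\pi i x}$. The characteristic function of $[1,\infty)$ is $\chi$, the divisor function is $d(n)$, and $M(y) = \sum_{k \le y} \mu(k)$. As usual $s = \sigma + it$ and $\tau = |t| + 4$, and $\rho = \beta + i\gamma$ runs over the nontrivial zeros of $\zeta$, with multiplicity. The letter $\eta$ denotes an arbitrarily small positive constant, not always the same one, on which implied constants may depend.

For a function $g$ on $(0,\infty)$ we put
\[
    g^*(x) = \sup_{0<y\le x} |g(y)|, \qquad \|g\|_* = \|g^*\|, \qquad
    \ms{g}_X = \Big( \int_X^{2X} |g(y)|^2 \frac{\dd y}{y} \Big)^{1/2},
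\]
and, for $h > 0$,
\[
    \Delta_h g(y) = g(y) - g(ye^{-h}), \qquad S_h g(y) = \frac1h \int_0^h g(ye^{-v}) \dd v.
\]
These two operators commute. They multiply the Mellin transform $\int_0^\infty g(y) y^{-s-1} \dd y$ by $1 - e^{-hs}$ and by $(1-e^{-hs})/(hs)$, respectively. Note that $\|S_h g\|_* \le \|g\|_*$, and that
\begin{equation}\label{min-norm}
    \| \min(ax,b) \|^2 \le 2ab \qquad (a,b>0).
\end{equation}

\section{Some Preliminary Estimates}

We first recall some classical facts, for which see \cite[Chapters 10, 12 and 13]{MV} and \cite{T}. For $0<\sigma<1$,
\begin{equation}\label{mellin}
    \int_0^\infty \frc{x} x^{-s-1} \dd x = -\frac{\zeta(s)}{s}.
\end{equation}
A natural function vanishes on $(0,1)$ and equals $-\sum c_k \frc{x/k}$. Therefore
\begin{equation}\label{zero-identity}
    \int_1^\infty (1 - f(x)) x^{-\rho-1} \dd x = \frac1\rho
\end{equation}
for every natural function $f$ and every $\rho$. For $-1 \le \sigma \le 2$,
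\begin{equation}\label{log-derivative}
    \frac{\zeta'}{\zeta}(s) = -\frac{1}{s-1} + \sum_{|\gamma - t| \le 1} \frac{1}{s-\rho} + O(\log \tau),
\end{equation}
and the sum has $O(\log\tau)$ terms. The functional equation gives
\begin{equation}\label{functional}
    |\zeta(s)| \ll \tau^{1/2-\sigma} |\zeta(1-\bar s)| \qquad (1/4 \le \sigma \le 1/2).
\end{equation}

In the rest of this section we assume the Riemann hypothesis. Then $\zeta(s)$ and $1/\zeta(s)$ are $O(\tau^\eta)$ for $\sigma \ge 1/2+\eta$, away from the pole, and Perron's formula gives the standard bound
\begin{equation}\label{twisted}
    \sum_{k \le Y} \mu(k) k^{-it} \ll Y^{1/2+\eta} \tau^\eta.
\end{equation}
The next two lemmas are estimates of a familiar kind. We prove them in the forms that we need.

\begin{lem}\label{interval-lemma}
Let $0 \le \eps \le 1$ and $Y \ge 1$. If $I_1, I_2, \dots$ are disjoint subintervals of $(0,Y]$, then
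\[
    \sum_j \Big| \sum_{k \in I_j} \mu(k) k^{-\eps} \Big|^2 \ll Y^{1+\eta}.
\]
Consequently, if $g(y) = \sum_{K < k \le y} \mu(k)k^{-\eps}$ with $K \ge 0$, then
\begin{equation}\label{difference}
    \ms{\Delta_h g}_X \ll (hX)^{1/2} X^\eta \qquad (0 < h \le 1).
\end{equation}
\end{lem}

\begin{proof}
By cutting at powers of $2$ and using Cauchy's inequality, we may suppose instead that the intervals lie in $(Y,2Y]$, where $Y \ge 1/2$. Discard those that contain no integer. Replace each of the others by the open interval with half-integer endpoints that contains the same integers.

Let $\sum |b_j|^2 = 1$. Let $b(v)$ equal $b_j$ if $e^v \in I_j$, and $0$ if $e^v$ lies in no $I_j$. Then
\[
    \int |b(v)|^2 \dd v \ll 1, \qquad \int |b(v+w) - b(v)|^2 \dd v \le 4w \quad (w>0).
\]
Taking $w = 1/R$, Plancherel's theorem shows that the integral of $|\hat b(t)|^2$ over $R \le |t| \le 2R$ is $O(1/R)$. So the integral of $|\hat b(t)|$ is $O(1)$ over each such range, and also over $|t| \le 1$.

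Put $\theta = 1/(10Y)$. For an integer $k \in (Y,2Y]$, the function $b$ is constant within distance $\theta$ of $\log k$, so
\[
    b(\log k) = \frac{1}{2\pi} \int \hat b(t) \frac{\sin \theta t}{\theta t} k^{it} \dd t.
\]
By \eqref{twisted} and partial summation,
\[
    \sum_{Y<k\le 2Y} \mu(k) k^{-\eps} b(\log k) \ll Y^{1/2+\eta} \int |\hat b(t)| \min(1, Y/|t|) \tau^\eta \dd t \ll Y^{1/2+\eta}.
\]
The first assertion follows by duality. For \eqref{difference}, write $\log y = w + jh$ with $0 \le w < h$ and $j \in \Z$, apply the first assertion for each $w$, and integrate over $w$.
\end{proof}

\begin{lem}\label{sawtooth-lemma}
Let $K \ge 2$.
\begin{enumerate}
\item For $x>0$ and $y \le K$ we have $\sum_{k \le y} \mu(k) \frc{x/k} \ll x^{1/2} K^\eta$.
\item For $K^{1.5} \le x \le K^{2.1}$ we have $\sum_{k \le K} \mu(k) \frc{x/k} \ll K^{0.98}$.
\end{enumerate}
\end{lem}

\begin{proof}
In both parts we split the sum into intervals $I \subset (Y,2Y]$.

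(i) Write $\frc{x/k}$ as the measure of the set of $u \in [0,1]$ with $\frc{x/k} > u$. If $x \ge Y$, then for fixed $u$ this condition cuts out $O(x/Y)$ subintervals of $I$. By Lemma \ref{interval-lemma} and Cauchy's inequality, the sum of $\mu$ over them is $O(x^{1/2}Y^\eta)$. If $x<Y$, the condition cuts out one interval, which is empty unless $u < x/Y$. The contribution is then $O(xY^{-1/2+\eta})$, which is again $O(x^{1/2}Y^\eta)$.

(ii) We may suppose that $K^{0.98} \le Y \le K$, and we show that the sum over $I$ is $O(Y^{0.98})$. Let $H = Y^{0.02}$. By Vaaler's theorem \cite{Va} there are $a_h \ll 1/|h|$ and $b_h \ll 1/H$ such that
\[
    \Big| \frc{u} - \frac12 - \sum_{0<|h|\le H} a_h e(hu) \Big| \le \sum_{|h| \le H} b_h e(hu)
\]
for all real $u$. In view of \eqref{twisted}, it is enough to show for $z = hx$, $1 \le h \le H$, that
\begin{equation}\label{exp-sums}
    \sum_{k \in I} e(z/k) \ll Y^{11/12}, \qquad \sum_{k\in I} \mu(k) e(z/k) \ll Y^{47/48+\eta}.
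\end{equation}
Here $F = z/Y$ satisfies $Y^{1/2} \le F \le Y^{5/4}$. If $l$ runs over a subinterval of $(R,2R]$, with $R \ge 1$, the third derivative test \cite[Theorem 5.11]{T} gives
\begin{equation}\label{vdc}
    \sum_l e(w/l) \ll R^{1/2} G^{1/6} + R G^{-1/6}, \qquad G = |w|/R.
\end{equation}
This proves the first bound in \eqref{exp-sums}.

For the second, Vaughan's identity \cite[Section 13.4]{IK} with $U = Y^{1/10}$ writes the sum as
\[
    \sum_{m \le U^2} \alpha_m \sum_{ml \in I} e\Big(\frac{z}{ml}\Big) + \sum_{\substack{m,l>U \\ ml \in I}} \alpha'_m \alpha''_l \, e\Big(\frac{z}{ml}\Big),
\]
with coefficients that are $O(Y^\eta)$. By \eqref{vdc} the first part is $O(Y^{11/12+\eta})$. Split the second part into blocks $m \in (A,2A]$, $l \in (R,2R]$ with $AR \asymp Y$. By symmetry we may take $U \le A \le R$, so that $R \gg Y^{1/2}$. Apply Cauchy's inequality in $l$, and use \eqref{vdc} with $G \asymp F|m-m'|/A$ for the pairs $m \ne m'$. The square of a block is then
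\[
    \ll Y^\eta R \big( AR + A^2 R^{1/2} F^{1/6} + A^2 R F^{-1/6} \big) \ll Y^{2 - 1/24 + \eta}. \qedhere
\]
\end{proof}

\section{The connection between integer coefficients and integral factorial ratios}

In this section we show that an approximation with integer coefficients can be turned into a Landau function, provided that its error is small in the norm $\|\cdot\|_*$. The first step is to enforce the linear condition in \eqref{natural}. We use the classical binary method for expanding a rational number into unit fractions. For any natural function we write $\ell(f) = \sum|c_k|$, and by a \emph{period} we mean a common multiple of the $k$ that occur.

\begin{lem}\label{balance-lemma}
Let $N \ge 2$, let $c_1, \dots, c_N$ be integers, and put $\Phi(x) = -\sum c_k \frc{x/k}$. Suppose that $r = \sum c_k/k$ satisfies $|r|<1$. Then there is a natural function $F$ with integer coefficients and with a period of size $e^{O(N)}$ such that
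\[
    \|F - \Phi\|_* \ll |r|^{1/3}, \qquad \ell(F) \le \sum |c_k| + O(N).
\]
\end{lem}

\begin{proof}
Let $P = \mathrm{lcm}(1,\dots,N) = e^{O(N)}$, and let $P \le 2^J < 2P$. Write the integer $2^J P|r|$ as $qP + b$ with $0 \le b < P$, so that
\[
    |r| = \frac{q}{2^J} + \frac{b}{2^J P}, \qquad 0 \le q,b < 2^J.
\]
The binary expansions of $q$ and $b$ now give $|r| = \sum 1/m$, where $m$ runs over some of the numbers $2^j$ and some of the numbers $2^j P$, with $1 \le j \le J$. Set
\[
    F(x) = \Phi(x) + \mathrm{sgn}(r) \sum_m \frc{x/m}.
\]
This is a natural function with period $2^JP$. Each $m$ is at least $1/|r|$, and the $m$ lie in two geometric progressions. Since $\frc{u} \le u^{1/3}$ for $u \ge 0$, it follows that $F(x) - \Phi(x) \ll (|r|x)^{1/3}$.
\end{proof}

\begin{lem}\label{positivity-lemma}
Let $F$ be a natural function with integer coefficients, let $P \ge 2$ be a period of $F$, and let $\varphi \ge 0$. Then there is a Landau function $f$ with
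\[
    \|f - \varphi\| \ll \|F - \varphi\|_* + \ell(F) P^{-1/2}, \qquad \ell(f) \ll \ell(F) \log P.
\]
\end{lem}

\begin{proof}
Let $p(x) = \floor{x} - 2\floor{x/2}$ be the step function of the central binomial coefficient. It takes the values $0$ and $1$, it vanishes on $[0,1)$, and it equals $1$ on $[1,2)$. Let $E = (F-\varphi)^*$, and let $B_j$ be the least nonnegative integer such that $F + B_j \ge 0$ on $[2^j, 2^{j+1})$. Since $|F| \le \ell(F)$ and $F \ge -E$, we have $B_j \le \ell(F)$ and $B_j \le E(2^{j+1})$. With $P \le 2^J < 2P$, put
\[
    f(x) = F(x) + \sum_{0 \le j<J} B_j \, p\Big(\frac{x}{2^j}\Big) + \ell(F) \sum_{0 \le j<J} p\Big(\frac{x}{2^j P}\Big).
\]
The first sum makes $f$ nonnegative on $[0,P)$, and the second makes it nonnegative on $[P, 2^JP)$. As $2^JP$ is a period, $f$ is a Landau function. The bound for its length is clear.

The second sum, with its factor $\ell(F)$, has norm $O(\ell(F)P^{-1/2})$. The first is at most
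\[
    \sum_{2^j \le x} E(2^{j+1}) \le \sum_{i \ge 0} E(2^{1-i}x) \chi(2^{-i}x),
\]
and the $i$th term on the right has norm at most $2^{(1-i)/2}\|E\|$.
\end{proof}

\section{A Construction of Approximations with Integer Coefficients}

\begin{prop}\label{construction}
Assume the Riemann hypothesis. There is a constant $C_1$ with the following property. Let $\eps > 0$ be small, and put $L = \log(1/\eps)$ and $N = \lceil \exp(C_1L^2/\eps) \rceil$. Then there are integers $c_1, \dots, c_N$ with $c_k \ll 1$ and $|\sum c_k/k| \le \eps^2$ such that $\Phi(x) = -\sum c_k \frc{x/k}$ satisfies
\[
    \|\Phi - \chi\|_*^2 \ll \eps L^6.
\]
\end{prop}

The proof occupies the next three subsections. Throughout,
\[
    K = \lceil \eps^{-300} \rceil, \qquad T = K^{0.99}, \qquad \alpha = \frac{1-\eps}{2}.
\]
We will take $c_k = \mu(k)$ for $k \le K$. Beyond $K$ we spread each weight $\mu(k)k^{-\eps}$ over an interval of relative length $1/T$, and then round.

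\subsection{The smooth approximation}

Integrating \eqref{log-derivative} from the line $\sigma = 2$, we find a constant $C_0$ such that
\begin{equation}\label{reciprocal}
    |\zeta(s+\eps)|^{-1} \le \tau^{C_0L} \qquad (\alpha \le \sigma \le 2).
\end{equation}
Let $J = \lceil C_0L \rceil + 3$, $\theta = 1/(JT)$ and $S = (S_\theta)^J$. Thus $Sg(y)$ is an average of $g$ over $[ye^{-1/T}, y]$. The Mellin multiplier $w(s)$ of $S$ satisfies
\[
    |w(s)| \le \min\big(1, 2/(\theta|s|)\big)^J \qquad (\sigma \ge 0).
\]
Note that $\log(1/\theta) \ll L$.

Let $W$ be the result of applying $S$ to $\sum_{k \le y} \mu(k)k^{-\eps}$. We use Mellin inversion and move the contour to $\sigma = \alpha$, which \eqref{reciprocal} allows. This gives
\begin{equation}\label{W-derivative}
    W'(y) = \frac{1}{2\pi i} \int_{(\alpha)} \frac{w(s)}{\zeta(s+\eps)} y^{s-1} \dd s \ll e^{O(L^2)} y^{\alpha-1}.
\end{equation}
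Put $\Psi(x) = -\int_0^\infty \frc{x/y} W'(y) \dd y$. By \eqref{mellin}, \eqref{W-derivative} and Fubini's theorem,
\[
    \Psi(x) - S\chi(x) = \frac{1}{2\pi i} \int_{(\alpha)} w(s) \big( Q(s) - 1 \big) x^s \frac{\dd s}{s}, \qquad Q(s) = \frac{\zeta(s)}{\zeta(s+\eps)}.
\]

On this line $s + \eps = 1 - \bar s$, so $Q(s) \ll \tau^{\eps}$ by \eqref{functional}. If $t$ is not the ordinate of a zero, we may also integrate \eqref{log-derivative} from $s$ to $s+\eps$. The two estimates together give
\[
    Q(s) - 1 \ll \tau^\eps \Big( \eps\log\tau + \sum_{|\gamma - t| \le 1} \min\Big(1, \frac{\eps}{|t-\gamma|}\Big) \Big).
\]
The integral of the right side over an interval of length one is $O(\eps L \tau^\eps \log\tau)$. Summing these intervals against $|w(s)/s|$, and using $\theta^{-\eps} \ll 1$, we obtain $\Psi(x) - S\chi(x) \ll \eps L^3 x^\alpha$. Since $\|x^\alpha\|^2 = 1/\eps$,
\begin{equation}\label{main-error}
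    \|\Psi - S\chi\|_*^2 \ll \eps L^6.
\end{equation}

\subsection{Rounding the coefficients}

Let $M_2(y) = \sum_{K<k\le y} \mu(k)k^{-\eps}$ and $W_2 = SM_2$. Then $\Psi = S\Phi_1 + \Psi_2$, where
\[
    \Phi_1(x) = -\sum_{k \le K} \mu(k) k^{-\eps} \frc{\frac xk}, \qquad \Psi_2(x) = -\int_K^\infty \frc{\frac xy} W_2'(y) \dd y.
\]
We have $yW_2'(y) = \theta^{-1} (S_\theta)^{J-1} \Delta_\theta M_2(y)$. As $\theta K \ge 1$, the trivial bound $|\Delta_\theta M_2(y)| \le \theta y + 1$ gives $W_2'(y) \ll 1$. From \eqref{difference} we get
\begin{equation}\label{variation}
    \int_Y^{2Y} |W_2'(y)| \dd y \ll (TY)^{1/2} Y^\eta \qquad (Y \ge K).
\end{equation}

Let $V^{\pm}(y) = \int_0^y \max(\pm W_2', 0)$, and put
\[
    Z(y) = \floor{V^+(\floor{y})} - \floor{V^-(\floor{y})}.
\]
We define
\[
    c_k = \mu(k) \quad (k \le K), \qquad c_k = Z(k) - Z(k-1) \quad (K<k\le N).
\]
Then $c_k \ll 1$. The function $E = Z - W_2$ is $O(1)$, and its total variation on $[Y,2Y]$ obeys the bound \eqref{variation}. Both $M(y)$ and $Z(y)$ are $O(y^{3/4})$, and $\sum_{k \ge 1} \mu(k)/k = 0$. So partial summation gives $\sum c_k/k \ll K^{-1/4}$, which is much smaller than $\eps^2$.

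Write $\Phi = \Phi_0 + \Phi_2$, where $\Phi_0$ contains the terms with $k \le K$. Since $W_2' = W'$ beyond $N$,
\[
    \Phi_2(x) - \Psi_2(x) = -\int_{(K,N]} \frc{\frac xy} \dd E(y) + \int_N^\infty \frc{\frac xy} W'(y) \dd y.
\]
By \eqref{W-derivative} the last integral is at most $e^{O(L^2)} \min(x^\alpha, xN^{\alpha-1})$ in absolute value. This bound is increasing in $x$, and its squared norm is at most $e^{O(L^2)} N^{-\eps}$. That is at most $\eps$ if $C_1$ is large enough.

Split the first integral into pieces over intervals $(Y,Y'] \subset (Y,2Y]$, with $Y = 2^jK$. By the bound for the variation of $E$, each piece is $O((TY)^{1/2}Y^\eta)$. Each piece is also $O(x/Y)$. To see this, write $\frc{x/y}$ as $x/y$ minus the characteristic functions of the conditions $y \le x/m$, for integers $1 \le m \le x/Y$, and use $E \ll 1$. By \eqref{min-norm}, each piece has $\|\cdot\|_*$-norm $O((T/Y)^{1/4}Y^\eta)$. Summing over $j$,
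\begin{equation}\label{rounding-error}
    \|\Phi_2 - \Psi_2\|_*^2 \ll \eps + K^{-0.005+\eta} \ll \eps.
\end{equation}

\subsection{The initial terms}

With $g = \Phi_0 - \chi$ we have
\begin{equation}\label{decomposition}
    \Phi - \chi = (\Psi - S\chi) + (\Phi_2 - \Psi_2) + S(\Phi_0 - \Phi_1) + (g - Sg).
\end{equation}
It remains to estimate the last two terms.

The weights $1 - k^{-\eps}$ increase with $k$, and are at most $\eps\log K$ for $k \le K$. So Lemma \ref{sawtooth-lemma}(i), partial summation and the trivial bound give
\[
    \Phi_0(x) - \Phi_1(x) \ll \eps K^\eta \min(x^{1/2}, K).
\]
Hence $\|S(\Phi_0 - \Phi_1)\|_*^2 \ll \eps^2 K^\eta \ll \eps$.

The function $g$ has bounded slope. It jumps only at integers $n > K$, and there by at most $d(n)$. Since $T \le K$, this gives $g(x) - Sg(x) \ll K^\eta x/T$ for $x \le K^{1.97}$. For $K^{1.97} \le x \le K^{2.1}$ we use Lemma \ref{sawtooth-lemma}(ii), and for larger $x$ the trivial bound $g \ll K$. Altogether,
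\[
    g(x) - Sg(x) \ll K^\eta \min(x/T, K^{0.98}) + K \chi(x/K^{2.1}).
\]
By \eqref{min-norm}, $\|g - Sg\|_*^2 \ll K^{-0.01+\eta} \ll \eps$. Together with \eqref{main-error}, \eqref{rounding-error} and \eqref{decomposition}, this proves Proposition \ref{construction}. \qed

\subsection{The solution of Problem \ref{problem1}}

\begin{proof}[Proof of Theorem~{\rm\ref{main-theorem}}]
(i) Let $f$ be a Landau function of height at most $D$, and fix a zero $\rho$ with $\beta \ge 1/2$. Split \eqref{zero-identity} at $X = (4|\rho|D)^2$. Using Cauchy's inequality below $X$ and $|1-f| \le D$ above it, we get
\[
    \frac{1}{|\rho|} \le \|1-f\| (\log X)^{1/2} + \frac{1}{2|\rho|}.
\]
This is the first assertion. If $\beta > 1/2$, Cauchy's inequality on the whole range gives $\|1-f\| \ge (2\beta-1)^{1/2}/|\rho|$.

(ii) Proposition \ref{construction} and Lemma \ref{balance-lemma} give a natural function $F$ with integer coefficients such that
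\begin{equation}\label{F-bound}
    \|F - \chi\|_*^2 \ll \eps L^6, \qquad \ell(F) \ll N.
\end{equation}
It has a period $P$ with $N^2/\eps \le P \le e^{O(N)}$. Lemma \ref{positivity-lemma} now gives a Landau function $f$ with $\|1-f\|^2 \ll \eps L^6$ and $\ell(f) \ll N^2$. The height of $f$ is at most its length, and so is at most $\exp(3C_1L^2/\eps)$. Given a large $D$, choose $\eps$ so that $3C_1L^2/\eps = \log D$. Then $L \asymp \log\log D$ and $\eps L^6 \asymp (\log\log D)^8/\log D$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{closure-theorem}}]
For functions that are constant on each $[m,m+1)$, convergence in norm implies pointwise convergence. So the condition is necessary.

For the converse we may assume that $\varphi$ has bounded support. Then $\varphi(x) = \sum b_j \chi(x/j)$, a finite sum with $b_j \in \Z$. With $F$ as in \eqref{F-bound}, the natural function $\sum b_j F(x/j)$ has integer coefficients. Its distance from $\varphi$ in the norm $\|\cdot\|_*$ is at most $\|F-\chi\|_* \sum |b_j|$, which tends to $0$ with $\eps$. Apply Lemma \ref{positivity-lemma} with a sufficiently large period.
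\end{proof}

\section{The Divergence of Vasyunin's Corrections}

We now prove Theorem \ref{divergence-theorem}. Suppose that $\|\varphi_n\|$ is bounded. Since $\varphi_n \to 1$ pointwise, $\varphi_n$ then tends to $1$ weakly, and \eqref{zero-identity} rules out any zero with $\beta>1/2$. So we may assume the Riemann hypothesis.

The coefficients $a_k$ satisfy an equation linking the scales $X$ and $X^2$. Reading it in both directions, we will find that $M(y)$ has abnormally little oscillation at frequency $T$ when $y$ is between $T^2$ and $T^4$. This turns out to be incompatible with the existence of zeros of $\zeta$ of height about $T$.

\subsection{The functional equation}

Put $\nu = 0$ for the seeds \eqref{seed2} and $\nu = 1$ for the seeds \eqref{seed3}, and let $q = 1+\nu$. With $a_k$ as in \eqref{correction} and $a_0 = 0$, set
\[
    a(y) = a_{\floor{y}}, \qquad A(y) = \int_0^y a, \qquad B(y) = \sum_{qk(k+1) \le y} a_k.
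\]
Since $\floor{x/m} = \sum_{j \ge 1} \chi(x/jm)$, the identity $\sum a_kf_k = \chi$ and M\"obius inversion give
\begin{equation}\label{equation}
    M(y) = a(y) - \nu a(y/2) - B(y).
\end{equation}

Below, the operators $\Delta_h$ and $S_h$ and the dilations move $X$ only by bounded factors. All of our bounds are sums of powers of $X$, so we ignore these factors.

If $k \ge 2$ and $x<2k$, then $f_k(x)$ equals $1$ on $[k,k+1)$ and $0$ elsewhere. Hence $1 - \varphi_n(x) = a(x)$ for $n+1 \le x < 2n+2$, and our assumption gives
\begin{equation}\label{a-bound}
    \ms{a}_X \ll X^{1/2}.
\end{equation}
If $qk(k+1) \le y < q(k+1)(k+2)$, then $B(y) = A(k+1)$ and $k \le \sqrt{y/q} < k+2$. So
\begin{equation}\label{B-and-A}
    B(y) = A\big(\sqrt{y/q}\big) + R(y),
\end{equation}
where $|R(y)| \le |a_k| + |a_{k+1}|$. From \eqref{equation} and \eqref{a-bound} we have $\ms{B}_X \ll X^{1/2+\eta}$, and therefore
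\begin{equation}\label{A-bound}
    \ms{R}_X \ll X^{1/4}, \qquad \ms{A}_X \ll X^{1+\eta}.
\end{equation}
Let $T$ be large, and put $h = 1/T$.

\begin{lem}\label{backward-lemma}
For $X \gg T^2$ we have $\ms{S_h^2 a}_X \ll T^{1/2}X^\eta$.
\end{lem}

\begin{proof}
Put $A_1(y) = A(y)/y$, so that $\ms{A_1}_X \ll X^\eta$. Integration by parts gives
\begin{equation}\label{parts}
    S_h a = h^{-1}\Delta_h A_1 + S_h A_1.
\end{equation}
Hence $\ms{S_h a}_X \ll TX^\eta$ for all $X$, and the same holds for $S_{2h}a$.

By \eqref{equation} and \eqref{B-and-A},
\[
    A(y) = a(qy^2) - \nu a(qy^2/2) - M(qy^2) - R(qy^2).
\]
The substitution $y \mapsto qy^2$ turns $\Delta_h S_h$ into $\Delta_{2h}S_{2h}$. We use the bound just proved for the first two terms, \eqref{difference} for the third, and \eqref{A-bound} for the fourth. This gives
\[
    \ms{\Delta_h S_h A}_X \ll X^\eta \big( T + XT^{-1/2} + X^{1/2} \big).
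\]
Applying $S_h$ to \eqref{parts}, we have
\[
    S_h^2 a(y) = \frac{T}{y} \Delta_h S_h A(y) + O\big( (S_{2h}|A_1|)(y) \big).
\]
So $\ms{S_h^2 a}_X \ll X^\eta (T^2/X + T^{1/2} + TX^{-1/2})$, and the lemma follows.
\end{proof}

\begin{lem}\label{forward-lemma}
For $X \ll T^4$ we have $\ms{\Delta_h^2 B}_X \ll X^{1/4} + X^{3/4+\eta}T^{-3/2}$.
\end{lem}

\begin{proof}
Let $v = h/2$ and $Y \ll T^2$. For $y \asymp Y$, an interval $(ye^{-v}, y]$ contains $O(1)$ of the numbers $qk(k+1)$. Therefore
\[
    \ms{\Delta_v B}_Y^2 \ll v \sum_{k \ll \sqrt Y} a_k^2 \ll Y/T.
\]
By \eqref{equation}, $a(y) = \sum_{i \ge 0} \nu^i (M+B)(y/2^i)$. With \eqref{difference}, this gives $\ms{\Delta_v a}_Y \ll (Y/T)^{1/2}Y^\eta$. Now
\[
    \Delta_v^2 A(y) = y \int_0^v \big( a(ye^{-w}) - e^{-v} a(ye^{-v-w}) \big) e^{-w} \dd w,
\]
and so
\[
    \ms{\Delta_v^2 A}_Y \ll \frac YT \Big( \ms{\Delta_v a}_Y + \frac{\ms{a}_Y}{T} \Big) \ll Y^{3/2+\eta}T^{-3/2}.
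\]
Finally, \eqref{B-and-A} gives $\Delta_h^2 B(y) = (\Delta_v^2 A)(\sqrt{y/q}) + \Delta_h^2 R(y)$. Take $Y \asymp X^{1/2}$ and use \eqref{A-bound}.
\end{proof}

\subsection{The contradiction}

\begin{proof}[Proof of Theorem~{\rm\ref{divergence-theorem}}]
Let $u = \Delta_h^2 S_h^2 M$. By \eqref{difference},
\[
    \ms{u}_X \ll (X/T)^{1/2} X^\eta \qquad \text{for all } X.
\]
By \eqref{equation} and Lemmas \ref{backward-lemma} and \ref{forward-lemma},
\[
    \ms{u}_X \ll X^\eta \big( X^{1/4} + X^{3/4}T^{-3/2} \big) \qquad \text{for } T^2 \le X \le T^4.
\]
Thus $\ms{u}_X \ll X^{1/4+\eta}$ for $X \le T^3$. For $X \ge T^3$ we have
\[
    \ms{u}_X \ll X^\eta \min\big( X^{3/4}T^{-3/2}, (X/T)^{1/2} \big).
\]
Put
\[
    U_1(s) = \int_1^{T^3} u(y) y^{-s-1} \dd y, \qquad U_2(s) = \int_{T^3}^\infty u(y) y^{-s-1} \dd y.
\]
Plancherel's theorem turns the two bounds into
\begin{equation}\label{U-bounds}
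    \int |U_1(\tfrac14+it)|^2 \dd t \ll T^\eta, \qquad \int |U_2(\tfrac34+it)|^2 \dd t \ll T^{-3+\eta}.
\end{equation}

For $\sigma>1/2$ we have
\[
    U_1(s) + U_2(s) = \frac{\omega(s)}{s\zeta(s)}, \qquad \omega(s) = \frac{(1-e^{-hs})^4}{(hs)^2}.
\]
Consider $H(s) = \omega(s)/s - \zeta(s)U_1(s)$. It is holomorphic and of polynomial growth in the strip $1/4 \le \sigma \le 3/4$, where $\omega(s) \ll 1$. On the right edge of the strip, $H = \zeta U_2$. At a zero $\rho$ with $T \le \gamma \le 2T$ we have $|H(\rho)| = |\omega(\rho)/\rho| \gg 1/T$. There are $\gg T$ such zeros, so
\begin{equation}\label{lower}
    \sum_{T \le \gamma \le 2T} |H(\rho)|^2 \gg T^{-1}.
\end{equation}

On the other hand, by Cauchy's theorem,
\[
    H(\rho) = \frac{1}{2\pi i} \Big( \int_{(3/4)} - \int_{(1/4)} \Big) H(s) T^{7(s-\rho)/2} e^{(s-\rho)^2} \frac{\dd s}{s-\rho},
\]
and hence
\[
    |H(\rho)|^2 \ll \int \Big( T^{7/4} |H(\tfrac34+it)|^2 + T^{-7/4} |H(\tfrac14+it)|^2 \Big) e^{-(t-\gamma)^2} \dd t.
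\]
We have $\zeta(\frac34+it) \ll \tau^\eta$ and, by \eqref{functional}, $\zeta(\frac14+it) \ll \tau^{1/4+\eta}$. Also, for $0 \le c \le 1$ and all $t$,
\[
    \sum_{T \le \gamma \le 2T} \tau^c e^{-(t-\gamma)^2} \ll T^c \log T.
\]
Summing over the zeros and using \eqref{U-bounds}, we obtain
\[
    \sum_{T \le \gamma \le 2T} |H(\rho)|^2 \ll T^\eta \big( T^{7/4}\, T^{-3} + T^{-7/4}\, T^{1/2} \big) \ll T^{-5/4+\eta}.
\]
For large $T$ this contradicts \eqref{lower}.
\end{proof}

\section{An Integral Factorial Ratio of Height Two and Length Twenty}

Chebyshev's ratio counts the integers prime to $30$. The ratio in Theorem \ref{twenty-theorem} is built in the same way from the integers prime to $210$.

\begin{proof}[Proof of Theorem~{\rm\ref{twenty-theorem}}]
The coefficients of $n$ add up to $316$ in both the numerator and the denominator. By Landau's theorem we must show that the function
\[
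    \lambda(y) = \sum_{m \mid 210} \mu(m) \floor{\frac{210y}{m}} - \big( \floor{32y} + \floor{12y} + \floor{8y} - \floor{4y} \big)
\]
is nonnegative. It has period $1$ and is continuous from the right, and $\lambda(y) + \lambda(1-y) = 2$ for all but finitely many $y \in [0,1]$. So it is enough to show that $0 \le \lambda \le 2$ on $[0,1/2)$.

Let $\alpha_1 < \dots < \alpha_{24}$ be the integers in $(0,105)$ that are prime to $210$. Let $\beta_1 \le \dots \le \beta_{22}$ be the numbers
\[
    \frac{210j}{32} \quad (1 \le j \le 15), \qquad \frac{210j}{12} \quad (1 \le j \le 5), \qquad \frac{210j}{8} \quad (j = 1,3),
\]
listed with multiplicity. For $0 \le t < 105$,
\[
    \lambda(t/210) = \#\{i : \alpha_i \le t\} - \#\{i : \beta_i \le t\}.
\]
This lies between $0$ and $2$ provided that $\alpha_i \le \beta_i \le \alpha_{i+2}$ for $1 \le i \le 22$. These inequalities are displayed in Table \ref{twenty-table}.
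\end{proof}

\begin{rek}
Since $\mathbf{B}(1) = 9$, this ratio is not a product of two integral ratios of height one. Multiplying it by a large dilate of a ratio of height one and length nine shows that $\mathbf{B}(3) \ge 29$. The value $\mathbf{B}(3) = 27$, raised tentatively in \cite{BB}, is therefore also too small.
\end{rek}

\begin{table}[ht]
\caption{The jumps of $\lambda(t/210)$ for $0<t<105$}\label{twenty-table}
\begin{tabular}{r|r|l|r||r|r|l|r}
$i$ & $\alpha_i$ & $\beta_i$ & $\alpha_{i+2}$ & $i$ & $\alpha_i$ & $\beta_i$ & $\alpha_{i+2}$ \\
\hline\hline
1 & 1 & 6.5625 & 13 & 12 & 47 & 52.5 & 59 \\
2 & 11 & 13.125 & 17 & 13 & 53 & 59.0625 & 61 \\
3 & 13 & 17.5 & 19 & 14 & 59 & 65.625 & 67 \\
4 & 17 & 19.6875 & 23 & 15 & 61 & 70 & 71 \\
5 & 19 & 26.25 & 29 & 16 & 67 & 72.1875 & 73 \\
6 & 23 & 26.25 & 31 & 17 & 71 & 78.75 & 79 \\
7 & 29 & 32.8125 & 37 & 18 & 73 & 78.75 & 83 \\
8 & 31 & 35 & 41 & 19 & 79 & 85.3125 & 89 \\
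9 & 37 & 39.375 & 43 & 20 & 83 & 87.5 & 97 \\
10 & 41 & 45.9375 & 47 & 21 & 89 & 91.875 & 101 \\
11 & 43 & 52.5 & 53 & 22 & 97 & 98.4375 & 103
\end{tabular}
\end{table}

\end{document}
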